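# A short proof of the phase transition in the sample complexity of likelihood-based phylogeny inference

Claude

*Autonomous unpublished manuscript*

**Abstract.** How many aligned sites does maximum likelihood need in order to recover an evolutionary tree on $n$ species? For symmetric substitution models with bounded, discretized branch lengths, Roch and Sly showed that $O(\log n)$ sites suffice below the Kesten–Stigum threshold and that polynomially many always suffice. Their proof rests on a long construction which gives, for every pair of trees, a number of statistical tests proportional to a rearrangement distance.

We give a short, self-contained proof that needs no distance between trees. Each tree receives an integer score measuring its disagreement with the data. The score of the generating tree has a geometric tail, and few trees can have a small score on the same data. By the Cauchy–Schwarz inequality, these two facts imply that maximum likelihood succeeds. One argument covers both regimes and any number of states.

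## 1 Introduction

**Background.** In statistical phylogenetics, the sites of a sequence alignment are modeled as independent runs of a Markov chain on an unknown tree, observed only at its $n$ leaves. The number of sites that a method needs to recover the tree is its *sequence-length requirement*. When branch lengths are bounded above and below, polynomially many sites are enough [ESSW99]. When they are also discretized and below the Kesten–Stigum threshold $g^*=\ln\sqrt2$, algorithms that estimate ancestral sequences need only $O(\log n)$ sites [Mos04, DMR11, MHR13]. Counting trees shows that this order is optimal. For two states, polynomially many sites are necessary above $g^*$ [Mos04].

These guarantees concern specially designed algorithms. For maximum likelihood (ML) [Fel81], the best bound was exponential in $n$ [SS02] until Roch and Sly [RS17] proved that ML attains both the polynomial and the logarithmic rate. The purpose of this paper is to simplify the proof of their theorem.

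**Overview of main results and techniques.** There are $e^{\Theta(n\log n)}$ competing trees, so with $O(\log n)$ sites a union bound must use the fact that most competitors are very easy to reject. Roch and Sly do this by relating total variation distance to a "blow-up" distance between trees. They need many tests that are nearly independent under two different trees at once. This leads them to dense subtrees, a coloring procedure, an analysis of overlaps, and separate constructions for small and large overlap.

We avoid that requirement. Each tree gets its own family of tests, and concentration for these tests is proved under that tree only. A deterministic counting argument and the Cauchy–Schwarz inequality do the rest. The only outside results used are Hoeffding's inequality and the fact that a weighted tree is determined by its leaf distances. The inequality of [RS17] between total variation and blow-up distance is bypassed, and we do not reprove it.

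**Further related work.** Several ingredients are borrowed.

- Measuring the distance between two subtrees by correlating their reconstructed root states goes back to [Mos04, DMR11]. Applying this to subtrees shared by two phylogenies is an idea of [RS17].
- Decoupling distant subtrees by a path above one of them is a form of the "hat" argument of [RS17]; see also [MR12].
- Keeping boundedly many ancestral estimators per vertex appears in [MHR13]. Lemma 1 is the standard second-moment argument for ancestral reconstruction; see [EKPS00].
- Proposition 1 is close to Arıkan's Hölder argument for guessing moments [Ari96], and to the use of Kraft's inequality in the analysis of penalized likelihood [BC91].
- Tracking the hypotheses consistent with past answers [Mit82], and describing a hypothesis by the corrections that a learner needs [FW95], are classical devices in learning theory.

More recent work treats ML estimation of branch lengths on a given tree [CLR25] and learning of the leaf distribution in total variation [CDDK22]. We know of no proof of the logarithmic bound for ML other than that of [RS17].

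**Organization.** Section 2 contains the definitions, the results and a sketch. Section 3 reduces the analysis of ML to the existence of a score, which is constructed in Section 4. Two standard lemmas are in the appendix.

## 2 Definitions, Results, and Proof Sketch

### 2.1 Basic definitions

**Phylogenies.** Let $n\ge2$ and $0<1/\Upsilon\le f\le g$. A *phylogeny* is a tree with positive edge lengths, internal degrees $3$, and leaves labeled bijectively by $[n]$. Let $\mathbb Y$ be the finite set of phylogenies, up to isomorphism, whose edge lengths are multiples of $1/\Upsilon$ in $[f,g]$. We write $d_T$ for the path metric of $T$. A positively weighted tree is determined, up to vertices of degree two, by the distances between its labeled leaves [SS03, Chapter 7].

**Substitution model.** Fix $r\ge2$. In the *$r$-state symmetric model*, an arbitrary starting vertex gets a uniform state in $[r]$. Independently along each edge of length $w$, the state is kept with probability $e^{-w}$ and is otherwise resampled uniformly. The resulting law does not depend on the starting vertex and is unaffected by subdividing edges. Let $\mu_T$ be the law of the leaf states on $\Omega=[r]^n$. Under $\mathbb P_T$, the data $X=(X^1,\dots,X^k)$ consist of independent samples from $\mu_T$, called *sites*.

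We identify state $i$ with the unit vector $\sqrt{r/(r-1)}\,(e_i-\mathbf 1/r)\in\mathbb R^r$. Permutations of the states then act orthogonally, and the states $\sigma_y,\sigma_z$ at two vertices satisfy
$$
\mathbb E_T[\sigma_z\mid\sigma_y]=e^{-d_T(y,z)}\sigma_y. \tag{1}
$$

**Maximum likelihood estimation.** ML returns a tree $T\in\mathbb Y$ maximizing $\prod_j\mu_T(X^j)$, with ties broken arbitrarily. Given $\delta\in(0,1)$, let $k_0(\Psi^{\rm ML},n)$ be the least number of sites with which it returns the correct topology with probability at least $1-\delta$, for every generating tree in $\mathbb Y$.

### 2.2 Main results

**Theorem 1 (Sequence-length requirement of ML [RS17]).** *For fixed $f,g,\Upsilon,\delta$,*
$$
k_0(\Psi^{\rm ML},n)=\begin{cases}O(\log n),& g<g^*,\\ \mathrm{poly}(n),& g\ge g^*.\end{cases}
$$

We prove a quantitative form. Set
$$
K=\begin{cases}(2-e^{2g})^{-1},& g<g^*,\\ n^{g/g^*},& g\ge g^*,\end{cases}
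\qquad\qquad \Lambda=1+K+\Upsilon\ \ge 2 .
$$

**Theorem 2 (Quantitative form).** *There is $C=C(f,g)$ such that the following holds for all $n,r,\Upsilon,\delta$ as above and all $T\in\mathbb Y$. Given at least $\Lambda^C\ln(n/\delta)$ sites generated on $T$, with probability at least $1-\delta$ the tree $T$, including its edge lengths, is the unique maximizer of the likelihood over $\mathbb Y$.*

Theorem 1 follows because $\Lambda$ is constant when $g<g^*$ and polynomial in $n$ otherwise. Theorem 2 also recovers the observation of [RS17] that the polynomial bound allows $\Upsilon$ to grow polynomially in $n$.

### 2.3 Proof overview

We first attach to each tree a list of small-edged rooted subtrees, called probes. The short distances between the roots of the listed probes identify the tree, and they can be tested on the data by ancestral reconstruction.

One local fluctuation may make many tests fail. We therefore scan the failed tests from the bottom of the tree upward, placing a mark only for a failure that is clear of all earlier marks. The score is the number of marks. The Markov property gives it a geometric tail.

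Every probe away from the marks and their branching points has enough unaffected parts for its distances to be read from the data. A tree of score $m$ is thus determined by the data and $O(m)$ further distances, when $g<g^*$. So at most $n^{O(m)}$ trees have score $m$.

## 3 Distinguishing between leaf distributions

**Definition 1 (Score).** Let $\alpha,\Gamma>0$. An *$(\alpha,\Gamma)$-score on $k$ sites* is a function $m:\mathbb Y\times\Omega^k\to\{0,1,2,\dots\}$ such that, for every $j\ge0$:

1. *(Tail)* $\ \mathbb P_T[m(T,X)=j]\le\alpha^j$ for all $T\in\mathbb Y$.
2. *(Count)* $\ \#\{T\in\mathbb Y: m(T,x)=j\}\le\Gamma^j$ for all $x\in\Omega^k$.

**Proposition 1 (Scores control ML).** *Suppose there is an $(\alpha,\Gamma)$-score on $k$ sites with $\eta:=\sqrt{\alpha\Gamma}\le1/4$. Given $\ell\ge2k$ sites generated on any $T\in\mathbb Y$, the probability that some $T'\ne T$ has likelihood at least that of $T$ is at most $4\eta$.*

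*Proof.* Let $\beta(T')=\sum_{\omega\in\Omega}\sqrt{\mu_T(\omega)\mu_{T'}(\omega)}\le1$. By Markov's inequality for the square root of the likelihood ratio, the probability in question is at most
$$
\sum_{T'\ne T}\beta(T')^{\ell}\le\sum_{T'\ne T}\beta(T')^{2k}.
$$
Put $s=\sqrt{\alpha/\Gamma}$, so that $\alpha/s=\Gamma s=\eta$. By Cauchy–Schwarz,
$$
\beta(T')^{2k}=\Big(\sum_{x\in\Omega^k}\sqrt{\mathbb P_T[x]\,\mathbb P_{T'}[x]}\Big)^2
\le \mathbb E_T\big[s^{m(T',X)}\big]\;\mathbb E_{T'}\big[s^{-m(T',X)}\big].
$$
The tail condition bounds the last factor by $(1-\eta)^{-1}$. The count condition gives $\sum_{T'}s^{m(T',x)}\le(1-\eta)^{-1}$ for every $x$. Hence $\sum_{T'\in\mathbb Y}\beta(T')^{2k}\le(1-\eta)^{-2}$. The term $T'=T$ equals $1$, and $(1-\eta)^{-2}-1\le4\eta$. ∎

## 4 Constructing a score

### 4.1 Main steps of the proof

**Proposition 2 (Existence of scores).** *There is $C_0=C_0(f,g)$ such that, for every $k\ge1$, there is an $(\alpha,\Gamma)$-score on $k$ sites with*
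$$
\Gamma=n^{\Lambda^{C_0}},\qquad \alpha=\Gamma\exp(-k/\Lambda^{C_0}).
$$

*Proof of Theorem 2.* We have $\sqrt{\alpha\Gamma}\le\delta/4$ as soon as $k\ge2\Lambda^{C_0}\big(\Lambda^{C_0}\ln n+\ln(4/\delta)\big)$. Apply Proposition 1. ∎

The rest of the section proves Proposition 2. We write $\Lambda^{O(1)}$ for a quantity bounded by $\Lambda^C$ with $C=C(f,g)$.

Set $\tau=1/(2\Upsilon)$ and subdivide each $T\in\mathbb Y$ into edges of length $\tau$. The resulting vertices are the *points* of $T$. Root $T$ at the midpoint of the edge leading to leaf $1$. The *depth* of a point $y$ is its distance from the root, and $T_y$ is the set of its descendants. Each point counts as its own ancestor and descendant.

There are at most $2ng/\tau$ points. A ball of radius $s$ meets at most $2^{s/f+3}$ of the original edges, so the number of points in it is at most
$$
b(s):=2^{s/f+4}g/\tau .
$$

### 4.2 Finding common subtrees

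**Definition 2 (Probe).** A *probe* is a rooted tree in which each vertex has zero or two children, the leaves have distinct labels in $[n]$, and the edge lengths are multiples of $\tau$ in $(0,g]$. A single leaf is a *trivial* probe. A nontrivial probe has two *halves*, the probes rooted at the children of its root.

A probe $A$ *fits* $T$ if the distances between its leaves are the same in $A$ as in $T$. It is then isometric, in a unique label-preserving way, to the subtree of $T$ spanned by these leaves. The point corresponding to its root is its *base* $p_T(A)$.

An edge of a probe may cover several edges of $T$, and may run toward the root of $T$. For probes $A,B$ that fit $T$, write
$$
d_T(A,B)=d_T\big(p_T(A),p_T(B)\big),\qquad D_T(A,B)=\min\{d_T(A,B),\,5g\}.
$$

**Claim 1 (Lists).** *One can assign to each $T\in\mathbb Y$ a list $A_1,A_2,\dots$ of probes fitting $T$ so that:*

*(a) Each point of $T$ is the base of at most $M:=b(g)^2$ entries. In particular, the list has length at most $N:=2ngM/\tau$.*

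*(b) If $T\ne T'$, there are indices $i,j$ at which the two lists have the same entries $A_i,A_j$, and $D_T(A_i,A_j)\ne D_{T'}(A_i,A_j)$.*

*Proof.* Order the finitely many probes, once and for all, by nondecreasing number of leaves. Given $T$, we build its list together with sets $\mathbb Y=\mathcal V_0\supseteq\mathcal V_1\supseteq\cdots$, all containing $T$.

At time $t\ge0$, call a probe $A$ *common* if it fits every tree in $\mathcal V_t$. Call it *old* if, in addition, there is $i\le t$ with $p_{T'}(A)=p_{T'}(A_i)$ for all $T'\in\mathcal V_t$. If every common probe is old, stop. Otherwise let $A_{t+1}$ be the first common probe that is not old, and set
$$
\mathcal V_{t+1}=\{T'\in\mathcal V_t:\ D_{T'}(A_i,A_{t+1})=D_T(A_i,A_{t+1})\text{ for all }i\le t\}.
$$
Old probes stay old and $A_{t+1}$ becomes old, so the process stops. By construction,
$$
\text{if $A,B$ are old at time $t$, then } D_{T'}(A,B)=D_T(A,B)\text{ for all }T'\in\mathcal V_t. \tag{2}
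$$

(a) A leaf of $T$ is the base of only one probe, which is listed at most once. Suppose that nontrivial entries $A_s$ and $A_{t+1}$, with $s\le t$, have the same base in $T$, and that their halves have the same pair of bases in $T$. By the minimal choice of the entries, all four halves are old at time $t$. By (2), the corresponding halves have equal bases in every $T'\in\mathcal V_t$. In each such $T'$, the bases of $A_s$ and $A_{t+1}$ then lie at the same position on the same path. So $A_{t+1}$ is old at time $t$, a contradiction. Entries with a given base therefore have different pairs of bases for their halves, and there are at most $b(g)^2$ such pairs.

(b) Consider the final time, when all common probes are old, and let $\mathcal V$ be the final set. View the rooted tree $T$ as a probe. We show by induction that the probe $A$ below each of its vertices is common. This is clear at the leaves.

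Suppose the halves $B,C$ of $A$ are common, and take leaves $a$ of $B$ and $c$ of $C$. Let $B'$ be the half of $B$ containing $a$, or $B$ itself if $B$ is trivial. Define $C'$ likewise. The probes $B',B,C,C'$ are common, hence old. Their bases lie in this order on a path of length at most $4g$ in $T$. By (2), they lie on a path with the same spacings in every $T'\in\mathcal V$.

In $T'$, the path from $a$ to $p_{T'}(B)$ passes through $p_{T'}(B')$, and similarly for $c$. So the concatenation of paths
$$
a\to p_{T'}(B)\to p_{T'}(C)\to c
$$
never backtracks. Thus $d_{T'}(a,c)=d_T(a,c)$, and $A$ is common.

It follows that $T$ fits every tree in $\mathcal V$, that is, $\mathcal V=\{T\}$. Given $T'\ne T$, let $j$ be the first time with $T'\notin\mathcal V_j$. The construction for $T'$ produces the same $\mathcal V_0,\dots,\mathcal V_{j-1}$ and the same $A_1,\dots,A_j$. The definition of $\mathcal V_j$ supplies the index $i$. ∎

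### 4.3 Tests and marks

**Definition 3 (Pieces and cones).** The *pieces* of a probe are its subprobes rooted four edges below the root, together with its leaves that are fewer than four edges below the root. If $P$ fits $T$ with base $y$, its *cone* in $T$ consists of $y$ and those components of $T-y$ that contain a leaf of $P$.

A probe has at most $16$ pieces, all rooted within distance $4g$ of its root. We use two properties of cones.

- A cone with base $y$ that does not contain the root of $T$ equals $T_y$, because $y$ has at most two children.
- If neither of two cones contains the base of the other, they are disjoint. Indeed, each point of either cone is then strictly closer to its own base than to the other base. In particular, distinct pieces of one probe have disjoint cones.

Lemma 1 in the appendix gives, for each probe $P$, an estimator $h_P$ of its root state from its leaf states. It is conditionally unbiased, commutes with permutations of the states, and satisfies $|h_P|\le K$. For $x\in\Omega^k$, let
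$$
\hat c_x(P,Q)=\frac1k\sum_{j=1}^k\big\langle h_P(x^j),h_Q(x^j)\big\rangle .
$$
This statistic is symmetric in $P,Q$ and does not depend on any ambient tree. Set
$$
\varepsilon=\tfrac12e^{-13g}(1-e^{-\tau}),
$$
and let $R$ be the least multiple of $\tau$ with $(K+1)e^{-R}\le\varepsilon/2$. Both $1/\varepsilon$ and $e^R$ are $\Lambda^{O(1)}$.

**Definition 4 (Test).** A *test* for $T$ is a pair $(P,Q)$ of pieces of probes in the list of $T$, whose cones in $T$ are disjoint and do not contain the root. We write the pair so that the base of $P$ is at least as deep as that of $Q$. The test *fails* on $x$ if
$$
\big|\hat c_x(P,Q)-e^{-d_T(P,Q)}\big|\ge\varepsilon,
$$
and *passes* otherwise. Its *top* is the ancestor of $p_T(P)$ at distance $R$, or the root if there is no such ancestor.

**Procedure.** Given a set of marked points of $T$, call a piece *usable* if its cone contains neither the root nor a mark, and its base is at distance more than $2R$ from every mark.

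Start with no marks. Scan the tests in a fixed order of nonincreasing depth of $p_T(P)$. Whenever $(P,Q)$ fails on $x$ and both pieces are currently usable, mark $p_T(P)$. Define $m(T,x)$ to be the final number of marks.

Marking $p_T(P)$ makes $P$ unusable, and an unusable piece stays unusable. So, at the end of the procedure,
$$
\text{every test whose two pieces are usable passes.} \tag{3}
$$

**Claim 2 (Tail).** *Let $q=2\exp(-k\varepsilon^2/(8K^4))$. Then $\mathbb P_T[m(T,X)=j]\le\big((16N)^2q\big)^j$ for all $j\ge0$.*

*Proof.* We first show that a test $(P,Q)$ with top $v$ fails with probability at most $q$, even conditionally on the states, at all sites, at $v$ and outside $T_v$. Let $y,z$ be the bases of $P,Q$. The cones $T_y,T_z$ are disjoint, so the Markov property and (1) give
$$
\mathbb E_T\langle h_P,h_Q\rangle=\mathbb E_T\langle\sigma_y,\sigma_z\rangle=e^{-d_T(y,z)}.
$$
Consider the conditional mean of $\langle h_P,h_Q\rangle$ at one site.

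- If $z\in T_v$, it depends only on $\sigma_v$. Since $\langle h_P,h_Q\rangle$ is invariant under permutations of the states, it is constant, and so equals $e^{-d_T(y,z)}$.
- If $z\notin T_v$, then $v$ is not the root, so $d_T(v,y)=R$. Also $T_z\cap T_v=\emptyset$, since $z$ is not an ancestor of $y$. The conditional mean is $e^{-R}\langle\sigma_v,h_Q\rangle$, which has absolute value at most $Ke^{-R}$. Moreover $e^{-d_T(y,z)}\le e^{-R}$.

In both cases the conditional mean is within $\varepsilon/2$ of $e^{-d_T(y,z)}$. The sites are conditionally independent and $|\langle h_P,h_Q\rangle|\le K^2$, so Lemma 2 gives the bound $q$.

Next, suppose that a test with top $v$ places a mark at $y$. Let $z$ be either base of a test that places a later mark. By the scanning order, $z$ is no deeper than $y$. By usability, $z$ is not an ancestor of $y$, and $d_T(y,z)>2R$. If $z$ were in $T_v$, we would have $d_T(v,z)\le d_T(v,y)\le R$, which is impossible. Nor is $z$ an ancestor of $v$. Hence $T_z\cap T_v=\emptyset$.

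So if $m(T,X)=j$, there is a sequence of $j$ failed tests, with tops $v_1,\dots,v_j$, such that for each $i$ all tests after the $i$-th have cones disjoint from $T_{v_i}$. Fix any sequence with this disjointness property. The states outside $T_{v_1}$ determine the outcomes of all tests but the first, and the first fails with conditional probability at most $q$. By induction, all $j$ tests fail with probability at most $q^j$. There are at most $(16N)^{2j}$ sequences. ∎

### 4.4 Counting the trees with a given score

Fix $x\in\Omega^k$. From now on, usability in a tree refers to its final set of marks.

Let $Z$ be the set of most recent common ancestors in $T$ of pairs of marks, including the marks themselves. Then $|Z|\le2m(T,x)$. Call a probe in the list of $T$ *spoiled* if its base is within distance $4g+2R$ of $Z$.

**Claim 3 (Usable pieces).** *If a listed probe $A$ is not spoiled, then all its trivial pieces are usable, and at most two of its pieces are unusable.*

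*Proof.* The base of every piece is at distance more than $2R$ from every mark. So a piece is unusable only if its cone contains the root or a mark. The cone of a trivial piece is a single unmarked leaf, so that piece is usable.

The cones of the pieces are disjoint, so at most one contains the root. Suppose that two cones $T_y,T_z$ avoiding the root each contain a mark. The most recent common ancestor of these marks lies on the path from $y$ to $z$, hence within distance $4g$ of $p_T(A)$. Then $A$ would be spoiled. ∎

Define the *record* of $T$ to be the set of numerical triples
$$
\big\{\big(i,j,d_T(A_i,A_j)\big):\ A_i\text{ is spoiled and }d_T(A_i,A_j)<5g\big\},
$$
where $i=j$ is allowed.

**Claim 4 (Records determine trees).** *Distinct trees in $\mathbb Y$ have distinct records.*

*Proof.* Suppose that $T\ne T'$ have the same record. By Claim 1(b), after possibly exchanging $T$ and $T'$, their lists share entries $A=A_i$ and $B=A_j$ with
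$$
d_T(A,B)<5g,\qquad d_T(A,B)+\tau\le d_{T'}(A,B). \tag{4}
$$
An index $u$ is spoiled exactly when $(u,u,0)$ is in the record, so the two trees have the same spoiled indices. If $i$ or $j$ were spoiled, the common record would give $d_T(A,B)=d_{T'}(A,B)$. So neither $A$ nor $B$ is spoiled in either tree. We will find a test for both trees that contradicts (3).

*Choosing pieces.* We choose a family $\mathcal P$ of pieces of $A$, usable in both trees, which consists of either one trivial piece or two pieces. If $A$ is trivial, take $\mathcal P=\{A\}$. Otherwise, one of the two root edges of $A$ leaves $p_{T'}(A)$ in a direction other than that of $p_{T'}(B)$. Consider the pieces of $A$ in the half below this edge. If one of them is trivial, take it. If not, there are eight of them. By Claim 3, at most four are unusable in $T$ or $T'$, and we take two of the others. Choose a family $\mathcal Q$ of pieces of $B$ in the same way, with the roles of $A$ and $B$ exchanged.

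*Comparing distances.* Let $P\in\mathcal P$ and $Q\in\mathcal Q$. In $T'$, the path from the base of $P$ to that of $Q$ goes through $p_{T'}(A)$ and then $p_{T'}(B)$, which are distinct by (4). Neither cone contains the other base, so the cones of $P$ and $Q$ are disjoint in $T'$. Also
$$
d_{T'}(P,Q)=d_{T'}(P,A)+d_{T'}(A,B)+d_{T'}(B,Q).
$$
The first and last terms on the right are distances inside $A$ and $B$. They are therefore the same in $T$, and each is at most $4g$. The triangle inequality in $T$ and (4) give
$$
d_T(P,Q)\le\min\{13g,\ d_{T'}(P,Q)-\tau\},
$$
and hence
$$
e^{-d_T(P,Q)}-e^{-d_{T'}(P,Q)}\ge e^{-13g}(1-e^{-\tau})=2\varepsilon. \tag{5}
$$

*Disjoint cones in $T$.* Take a piece in $\mathcal P\cup\mathcal Q$ whose base in $T$ is deepest; by symmetry, say it is $P\in\mathcal P$. The cones of usable pieces are of the form $T_y$. So, in $T$, the cone of any $Q\in\mathcal Q$ either contains that of $P$ or is disjoint from it. If $\mathcal Q$ has two pieces, their cones are disjoint and cannot both contain that of $P$. If $\mathcal Q$ is a single leaf, containment would make it a leaf of $P$, contradicting disjointness in $T'$. So some $Q\in\mathcal Q$ has a cone disjoint from that of $P$ in $T$.

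The pieces $P,Q$, suitably ordered, now form a test with usable pieces in each of $T$ and $T'$. By (3), the number $\hat c_x(P,Q)$ is at distance less than $\varepsilon$ from both $e^{-d_T(P,Q)}$ and $e^{-d_{T'}(P,Q)}$. This contradicts (5). ∎

### 4.5 Proof of Proposition 2

By Claim 1(a), a tree with $m(T,x)=j$ has at most $2jM\,b(4g+2R)$ spoiled indices. Each is the first coordinate of at most $M\,b(5g)$ triples in the record. The record thus has at most $Jj$ triples, where
$$
J=2M^2\,b(4g+2R)\,b(5g)=\Lambda^{O(1)}.
$$
There are at most $6gN^2/\tau$ possible triples, and $N=n\Lambda^{O(1)}$. By Claim 4,
$$
\#\{T:m(T,x)=j\}\le\big(1+6gN^2/\tau\big)^{Jj}\le\big(n^{\Lambda^{O(1)}}\big)^j .
$$
This is the count condition. Claim 2 gives the tail condition, since $2(16N)^2\le n^{\Lambda^{O(1)}}$ and $8K^4/\varepsilon^2=\Lambda^{O(1)}$. ∎

## A Preliminary lemmas

### A.1 Ancestral reconstruction

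Run the symmetric model on a probe $A$ with root $o$. If $A$ fits $T$, this is also the law under $\mathbb P_T$ of the states on the image of $A$.

**Lemma 1 (Ancestral reconstruction).** *There is an $\mathbb R^r$-valued function $h_A$ of the leaf states of $A$ that commutes with permutations of the states and satisfies $|h_A|\le K$ and $\mathbb E[h_A\mid\sigma_o]=\sigma_o$.*

*Proof.* We first find a function $S$ of the leaf states with $\mathbb E[S\mid\sigma_o]=\sigma_o$ and $\mathbb E|S|^2\le K$.

If $g\ge g^*$, take a leaf $a$ at most $\log_2n$ edges below $o$, and let $S=e^{d_A(o,a)}\sigma_a$. This is unbiased by (1), and $|S|^2\le e^{2g\log_2n}=K$.

If $g<g^*$, let $S=\sigma_o$ for a trivial probe. Otherwise set $S=\frac12(e^{w_1}S_1+e^{w_2}S_2)$, where $S_1,S_2$ are the functions for the halves and $w_1,w_2$ are the lengths of the root edges. Given $\sigma_o$, the two terms $e^{w_i}S_i$ are independent with mean $\sigma_o$. By induction,
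$$
\mathbb E|S|^2=\tfrac14\big(e^{2w_1}\mathbb E|S_1|^2+e^{2w_2}\mathbb E|S_2|^2\big)+\tfrac12\le\tfrac12e^{2g}K+\tfrac12=K .
$$

Now let $H=\mathbb E[\sigma_o\mid\text{leaf states}]$. It commutes with permutations of the states, and $|H|\le1$. The vector $\mathbb E[H\mid\sigma_o]$ has coordinate sum zero and is fixed by every permutation that fixes $\sigma_o$. It therefore equals $\kappa\sigma_o$, with $\kappa$ constant by symmetry. Moreover $\kappa=\mathbb E\langle H,\sigma_o\rangle=\mathbb E|H|^2$. By Cauchy–Schwarz,
$$
1=\mathbb E\langle S,\sigma_o\rangle=\mathbb E\langle S,H\rangle\le\sqrt{K\kappa}.
$$
So $h_A=H/\kappa$ has the required properties. ∎

### A.2 Concentration inequality

**Lemma 2 (Hoeffding's inequality [Hoe63]).** *If $\bar Y$ is the average of $k$ independent random variables with values in $[-c,c]$, then for all $t>0$,*
$$
\mathbb P\big[|\bar Y-\mathbb E\bar Y|\ge t\big]\le2\exp\big(-kt^2/(2c^2)\big).
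$$
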